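\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SaS}{S$\alpha$S}

\begin{document}

\title[Clustering of large deviations and flows]{Clustering of large deviations in heavy-tailed infinitely divisible processes: the catastrophe principle under arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For heavy-tailed moving averages, a typical cluster of large deviation events is known to be caused by one catastrophe. We study clusters of any size, over any time horizon, for all stationary symmetric stable processes and for a wider class of heavy-tailed infinitely divisible processes. With no assumption on the memory, the number of large deviation events has the same logarithmic tail asymptotics as the number of sites covered by independent catastrophes, of which arbitrarily many may be needed. The rate is an explicit function of an occupation time of the underlying flow. It also gives the logarithm of the tail of the cluster length, up to a logarithmic factor. As a result we can say how ergodic-theoretic long memory affects clustering. We also obtain a necessary and sufficient condition for exponential decay of the persistence probability of an associated symmetric stable process with finite mean.
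\end{abstract}

\maketitle

\section{Introduction}

A large deviation of a stationary process is seldom an isolated incident. If the sum over one window is exceptionally large, then the sums over other windows tend to be large as well, and the damage depends on how many such windows there are. In this paper we determine the probabilities of large clusters for heavy-tailed infinitely divisible processes, whatever their memory.

The subject was opened by \citet{CS23,CS24} for light-tailed moving averages, where a large deviation is a ``conspiracy'' of many noise variables. \citet{WS25,WS26} turned to moving averages with regularly varying noise. There a single ``catastrophe'' is responsible. For windows of length $n$ the cluster has length of order $n$, and its limit law depends on the decay of the coefficients.

Moving averages form a small part of the heavy-tailed world. A stationary stable process is generated by a flow \citep{Ros95}, and moving averages correspond to dissipative flows. Conservative flows produce a different kind of long memory, which slows down the growth of maxima \citep{Sam04}. Positive flows destroy ergodicity \citep{Sam05}. \citet{WS26} leave open the question of how memory in this ergodic-theoretic sense affects clustering of large deviations.

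We answer this question at the level of the tail of the cluster size. A flow reveals itself over long horizons, so we let the horizon be arbitrarily long compared with the window. One catastrophe is then no longer enough. The number needed may grow almost linearly with the horizon, and it is not clear that they are cheaper than a conspiracy of small shocks. We prove that they always are, with constants that do not depend on the memory. The cost of a large cluster can then be read off from the time that one orbit of the flow spends in one set.

Earlier work on heavy-tailed large deviations under dependence concerns mostly events caused by one big jump; see \citet{MS00}, \citet{HS10} and \citet{FR16}. \citet{RBZ19} allow a fixed number of big jumps, for processes with independent increments. Compound Poisson limits for exceedances \citep{HHL88} rest on mixing conditions and describe typical behaviour. The probability of an uninterrupted cluster is a persistence probability. For stationary Gaussian processes these have a general theory, based on the spectral measure and on capacity; see \citet{DM17}, \citet{FFN21} and \citet{FFM26}. We know of no counterpart for general stationary stable processes.

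Several of our tools are borrowed. The concentration inequality for Poisson functionals is of the type proved by \citet{Wu00} and \citet{Hou02}. Covering by random translates and then filling the holes goes back to \citet{Rog57}. Two-sided tail estimates with universal constants for sums of independent variables are due to \citet{HM01}, and our rate is in the same spirit.

Let $(X_k)_{k\in\Z}$ be a stationary symmetric infinitely divisible process without a Gaussian component. That is,
\begin{equation}\label{e:model}
E\exp\Big\{i\sum_k t_kX_k\Big\}=\exp\Big\{-\int_{\R^\Z}\Big(1-\cos\sum_k t_kx_k\Big)\,\nu(dx)\Big\}
\end{equation}
for finitely supported $(t_k)$, where the L\'evy measure $\nu$ is $\sigma$-finite, symmetric and invariant under the left shift $\phi$. The process is symmetric $\alpha$-stable (\SaS), $0<\alpha<2$, if $\nu(u^{-1}\,\cdot)=u^\alpha\nu$ for all $u>0$. By \emph{the flow} we mean $(\R^\Z,\nu,\phi)$; see \citet{Roy07,Roy12} for its relation to the flow of \citet{Ros95}. If $\Pi$ is a Poisson process with intensity $\nu$, we may take
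\[
X_k=\sum_{x\in\Pi}x_k .
\]
Here and below, a sum of an odd function over $\Pi$ is the limit in probability of the sums over increasing symmetric sets of finite measure. We call the points of $\Pi$ \emph{shocks}.

For a window length $n\ge1$ and a level $\lambda>0$ put
\[
S_j^n=\sum_{k=j}^{j+n-1}X_k,\qquad s_j^n(x)=\sum_{k=j}^{j+n-1}x_k,\qquad E_j=\{|S_j^n|>\lambda\}.
\]
We measure clustering by the number of events over a horizon $T$ and by the length of an uninterrupted cluster:
\[
K_T=\sum_{j=0}^{T-1}\one_{E_j},\qquad J=\inf\{j\ge0:\ E_j\text{ fails}\}.
\]
The same quantities for the one-sided events $\{S_j^n>\lambda\}$ are denoted by $K_T^+$ and $J^+$. Since $P(J\ge T\,|\,E_0)=P(J\ge T)/P(E_0)$ for $T\ge1$, we work with unconditional probabilities.

We refer to the integers in $[0,T)$ as \emph{sites}. We write $\Phi(u)=e^u-1-u$, and $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$. The letters $c$ and $C$ stand for positive constants whose values may vary.

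The results are stated in Section \ref{s:main}. Sections \ref{s:cover} and \ref{s:small} contain the two propositions on which they rest, one about large shocks and one about small shocks. The theorems are proved in Sections \ref{s:count}--\ref{s:flow}. Three general estimates are collected in Section \ref{s:aux}.

\section{Main results}\label{s:main}

Our only assumption concerns the tails. It says that enlarging a shock has a polynomial price.

\begin{assumption}\label{a:dil}
There are $c_0\ge1$ and $\gamma>0$ such that $\nu(u^{-1}B)\le c_0u^\gamma\nu(B)$ for all $u\ge1$ and all Borel sets $B\subset\R^\Z$.
\end{assumption}

This assumption is in force throughout. Fix $a\in(0,2)$ and define
\[
A=\{x:|s_0^n(x)|>\lambda\},\qquad p=\nu(A),\qquad q=\sup_{0<\eps\le1}\eps^a\,\nu\big(|s_0^n|>\eps\lambda\big).
\]
We assume that $p>0$. The large deviation regime is the one where $q$ is small. Every \SaS\ process satisfies Assumption \ref{a:dil}. For such a process we always take $c_0=1$ and $a=\gamma=\alpha$, so that $q=p$, and $p\sim P(E_0)$ as $p\to0$.

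\begin{remark}
Any tail index is allowed. Let $X_k=\int f_k\,dM$, where $M$ is a symmetric infinitely divisible random measure whose local L\'evy density is comparable to $\min(|z|^{-1-a_0},|z|^{-1-\alpha})$, with $0<a_0<\min(\alpha,2)$. Then Assumption \ref{a:dil} holds with $\gamma=\alpha$, and $q\le C\lambda^{-a}\|f_0+\dots+f_{n-1}\|_a^a$ for $a_0\le a<\min(\alpha,2)$. For moving averages with the coefficients and the levels of \citet{WS26}, this bound tends to zero if $a$ is close to $\min(\alpha,2)$.
\end{remark}

A shock $x$ \emph{covers} the site $j$ if $|s_j^n(x)|>\lambda$, that is, if it would cause $E_j$ on its own. The number of sites covered by $x$ is the occupation time
\[
N_T(x)=\sum_{j=0}^{T-1}\one_A(\phi^jx).
\]
Let $U_T$ be the number of sites covered by at least one shock of $\Pi$. Our first result is a catastrophe principle with no restriction on the number of catastrophes.

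\begin{theorem}\label{t:cat}
For every $\delta\in(0,1/2)$ there is $C=C(\delta,a,\gamma,c_0)$ such that for all $n,\lambda,T$ and all integers $m$ with $CqT\le m\le T$,
\[
P\big(U_T\ge(1+\delta)m\big)^{1+\delta}\le P(K_T\ge m)\le P\big(U_T\ge(1-\delta)m\big)^{1-\delta}.
\]
\end{theorem}

In the stable case the condition on $m$ only says that $m$ is a large multiple of $EK_T$, and $C$ depends on $\alpha$ and $\delta$ alone. To evaluate these probabilities, define
\begin{equation}\label{e:rate}
h(r)=\log\frac{m}{r\,\nu(N_T\ge r)},\qquad I_T(m)=\min_{r=1,\dots,m}\ \frac mr\,h(r),\qquad I_T=I_T(T).
\end{equation}
Thus $I_T(m)$ is the least cost of having $m/r$ catastrophes that cover $r$ sites each.

\begin{theorem}\label{t:rate}
For every $\delta\in(0,1/2)$ there is $C=C(\delta,a,\gamma,c_0)$ such that the following hold for all $n,\lambda,T$ and all integers $m$ with $CqT\le m\le T$.

(i) $P(K_T\ge m)\le\exp\{-(1-\delta)I_T(m)\}$.

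(ii) If $m\le(1-\delta)T$, then $P(K_T\ge m)\ge\exp\{-CI_T(m)\}$.

(iii) If $m\le\delta^2T/8$, then for every $r=1,\dots,m$,
\[
P\big(K_{T+\lceil\delta T\rceil}\ge(1-\delta)m\big)\ge\exp\big\{-(1+\delta)\lceil m/r\rceil\,h(r)\big\}.
\]
\end{theorem}

By (i) and (ii), $I_T(m)$ is the order of the exponent. By (iii), for $m=o(T)$ it is also the exact exponent, up to small changes of $m$ and $T$ and the rounding of the number of catastrophes. The rounding is immaterial when that number equals one or is large.

We say that the shocks have \emph{constant sign} if $\nu$ is concentrated on $[0,\infty)^\Z\cup(-\infty,0]^\Z$. This holds for integrals of nonnegative kernels. For stable processes it is equivalent to association \citep{LRS90}. \emph{If the shocks have constant sign, then Theorems \ref{t:cat} and \ref{t:rate} hold for $K_T^+$ as well.}

The next result concerns uninterrupted clusters.

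\begin{theorem}\label{t:run}
There is $C=C(a,\gamma,c_0)$ such that, whenever $q\le1/C$ and $T\ge2$,
\begin{equation}\label{e:run1}
\tfrac12I_T\le-\log P(J\ge T)\le CI_T\log^2T .
\end{equation}
If, in addition, the process is \SaS\ and its shocks have constant sign, then
\begin{equation}\label{e:run2}
\tfrac12I_T\le-\log P(J^+\ge T)\le CI_T\log^2\big(e+T|\log p|/I_T\big).
\end{equation}
\end{theorem}

We can now describe the effect of the flow. Its \emph{positive part} $\mathcal P$ is the essential union of the invariant sets of finite measure. Let
\[
w_T=\frac{\nu(N_T\ge1)}{\nu(A)},\qquad N_\infty=\sum_{j\in\Z}\one_A\circ\phi^j
\]
be the normalized wandering rate of $A$ and the total number of visits to $A$. Almost everywhere on $A$, $N_\infty$ is finite on the dissipative part of the flow and infinite on the conservative part.

\begin{theorem}\label{t:flow}
There is $C=C(a,\gamma,c_0)$ with the following property. Fix $n$ and $\lambda$ with $q\le1/C$, put $R_T=-\log P(K_T\ge T/2)$, and let $T\to\infty$.

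(i) If $\nu(A\cap\mathcal P)>0$, then $R_T$ stays bounded. Otherwise $R_T\to\infty$.

(ii) $R_T\le Cw_T|\log p|$.

(iii) We have $R_T\asymp T$ if
\begin{equation}\label{e:expmom}
\int_Ae^{cN_\infty}\,d\nu<\infty\quad\text{for some }c>0,
\end{equation}
and $R_T=o(T)$ otherwise. For \SaS\ processes with shocks of constant sign, the same alternative holds for $-\log P(J^+\ge T)$.
\end{theorem}

So under a positive flow, the probability that large deviations occupy half of the horizon does not tend to zero. Under a conservative null flow it tends to zero, but always more slowly than exponentially. Under a dissipative flow it is exponentially small exactly when the cluster created by a single shock has an exponential moment.

The same criterion settles the classical persistence problem at level zero. For Gaussian processes with nonnegative correlations the corresponding criterion is summability of the correlations; see \citet{AM20}.

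\begin{corollary}\label{c:pers}
Let $(X_k)$ be a nondegenerate associated stationary \SaS\ process with $1<\alpha<2$, and let $P_T=P(X_0>0,\dots,X_{T-1}>0)$. For $n=1$ and a suitable $\lambda$,
\[
cI_T\le-\log P_T\le CI_T\log^2(e+T/I_T),\qquad T\ge2,
\]
where $c$ and $C$ depend only on $\alpha$. In particular, $-\log P_T\asymp T$ if
\[
\int_{\{|x_0|>1\}}\exp\big\{c'\,\#\{k:|x_k|>1\}\big\}\,\nu(dx)<\infty\quad\text{for some }c'>0,
\]
and $-\log P_T=o(T)$ otherwise.
\end{corollary}

Finally, we compute the exact exponent in the two standard \SaS\ models of long memory. Let $\chi$ be the symmetric measure on $\R$ with $\chi(|z|>u)=u^{-\alpha}$. The first model is a moving average of the type studied by \citet{WS26}:
\begin{equation}\label{e:MA}
X_k=\sum_{i\ge1}i^\beta Z_{k-i},\qquad 1<\alpha<2,\quad -1<\beta<-1/\alpha,
\end{equation}
where the $Z_i$ are i.i.d.\ \SaS\ with L\'evy measure $\chi$.

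The second model is generated by a conservative null flow \citep{RS96}. Let $\xi$ be a positive integer random variable whose tail $\bar F(t)=P(\xi>t)$ is regularly varying with exponent $-\rho$, $0<\rho<1$. Put $G(t)=E(\xi\wedge t)$. Let $\mathbf m$ be the shift-invariant measure on nonempty sets $\omega\subset\Z$ whose restriction to $\{0\in\omega\}$ is the law of the two-sided renewal set with gaps distributed as $\xi$. In the \emph{renewal model}, $\nu$ is the image of $\chi\times\mathbf m$ under $(z,\omega)\mapsto z\one_\omega$.

\begin{theorem}\label{t:ex}
Let $n,\lambda,T$ and $m\le T$ vary in such a way that $\ell=\log(m/(pT))\to\infty$.

(i) For the moving average \eqref{e:MA}, if $n\le m\le T/2$, then
\[
-\log P(K_T\ge m)\sim\ell+\kappa\log(m/n),\qquad\kappa=-1-\alpha\beta>0 .
\]

(ii) For the renewal model, put $\mathcal R=\Gamma(1-\rho)\,m\,\bar F(T/\ell)/G(n)$. If $n\ell=o(T)$ and $\ell=o(\mathcal R)$, then $I_T(m)\sim\mathcal R$. If also $m=o(T)$, then
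\[
-\log P(K_T\ge m)\sim\mathcal R .
\]
\end{theorem}

\begin{remark}
Let $T=tn$ and $m=T/2$, with $t\gg\ell$. For an i.i.d.\ sequence the exponent is of order $t\ell$. For the long-memory moving average it is asymptotic to $\ell+\kappa\log t$, and one catastrophe suffices over every horizon. For the renewal model with $\bar F(u)\sim u^{-\rho}$ it is of order $t^{1-\rho}\ell^\rho$, and it is attained with a number of catastrophes of order $(t/\ell)^{1-\rho}$. Hence the two kinds of long memory produce large clusters by different mechanisms, with polynomial and stretched exponential tails respectively.
\end{remark}

\begin{remark}
We do not know the best power of the logarithm in Theorem \ref{t:run}, but in \eqref{e:run2} it cannot be less than $1$. To see this, let $X=X'+Z$, where $X'$ is the renewal model with $\bar F(u)\sim u^{-\rho}$ and $Z$ is an independent i.i.d.\ \SaS\ sequence. Take $n=1$ and fix a large $\lambda$. Adding $Z$ can only decrease $I_T$, so $I_T\le CT^{1-\rho}$ by \eqref{e:wander} below. On the other hand, for $0<\eps<\rho/\alpha$,
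\[
P(J^+\ge T)\le P\big(|X'_j|>T^\eps\text{ for at least half of the sites}\big)+P(Z_0>-T^\eps)^{T/2}.
\]
By Theorems \ref{t:rate}(i) and \ref{t:ex}(ii), this is at most $\exp\{-cT^{1-\rho}(\log T)^\rho\}$ for large $T$, and $\rho$ may be taken close to $1$.
\end{remark}

\section{The covering problem}\label{s:cover}

The map $x\mapsto(s_j^n(x)/\lambda)_j$ is linear and commutes with the shift. Therefore $(S_j^n/\lambda)_j$ is again a process of the form \eqref{e:model}, and it satisfies Assumption \ref{a:dil} with the same constants. Stability and constant sign are preserved too. \emph{In Sections \ref{s:cover}--\ref{s:run} we may thus take $n=\lambda=1$.} In these sections constants depend only on $\delta,a,\gamma,c_0$, and we write
\[
N=N_T,\quad U=U_T,\quad I=I_T(m),\quad\theta=I/m,\quad\ell=\log\big(m/(qT)\big).
\]
``For large $\ell$'' means that $\ell$ exceeds such a constant. Note that $q\le e^{-\ell}$. We have $\int N\,d\nu=pT\le me^{-\ell}$. Together with \eqref{e:rate}, this gives
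\begin{equation}\label{e:basic}
r\,\nu(N\ge r)\le m\min\big(e^{-\ell},e^{-\theta r}\big),\qquad0<r\le m,
\end{equation}
first for integer $r$, and then for real $r$ by rounding up. In particular, $h(r)\ge\ell$ and $I\ge\ell$. By the definition of $q$, for $0<\eps\le1$,
\begin{equation}\label{e:var}
\int(|x_0|\wedge\eps)^2\,d\nu\le\frac{2q\,\eps^{2-a}}{2-a},\qquad P(|X_0|>1)\le\int(|x_0|\wedge1)^2\,d\nu\le Cq .
\end{equation}

The main result of this section identifies the cost of covering.

\begin{proposition}\label{p:cover}
Let $\delta\in(0,1/2)$. For large $\ell$,
\begin{align}
P\big(U\ge(1-\delta)m\big)&\le e^{-(1-2\delta)I},\label{e:Uup}\\
P\big(U\ge\min(2m,(1-\delta)T)\big)&\ge e^{-CI}.\label{e:Ulow}
\end{align}
\end{proposition}

Our lower bounds use \emph{randomly shifted shocks}. Fix an integer $r\le m$ with $v=\nu(N\ge r)>0$, and a finite set $D\subset\Z$. Draw a shock from $\nu(\,\cdot\cap\{N\ge r\})/v$ and mark the first $r$ sites that it covers. Then translate the shock and its marks by an independent uniform element of $D$. Let $Q$ be the law of the translated shock.

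\begin{lemma}\label{l:shift}
We have $vQ\le\nu$. If $k$ is an integer with $m/r\le k\le Bm/r$, then a Poisson process with intensity $vQ$ has exactly $k$ points with probability at least $\exp\{-k(1+h(r)+\log B)\}$. If $D=\{t:|t|<T\}$, then a given site is marked by none of $k$ independent randomly shifted shocks with probability at most $e^{-kr/(2T)}$.
\end{lemma}

\begin{proof}
The first claim follows from the shift invariance of $\nu$. The second follows from $e^{-v}v^k/k!\ge e^{-v}(v/k)^k$ and $v=(m/r)e^{-h(r)}\le k$. For the third, exactly $r$ of the $2T-1$ translations put a mark on a given site.
\end{proof}

The next lemma shows that the number of shocks needed for an unlikely covering is small compared with its cost. This will let us pay a constant factor for each shock without changing the exponent. We write $P_\mu$ for probabilities computed with intensity $\mu$ in place of $\nu$.

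\begin{lemma}\label{l:few}
Let $\eps\in(0,1)$, and let $\mu$ be a $\sigma$-finite measure with $v=\int N\,d\mu>0$. Suppose that $e^{1+2/\eps}v\le y\le u$ and $P_\mu(U\ge u)=e^{-\psi}>0$. Then $\psi\ge\log(u/v)$, and there is a finite measure $\mu_1\le\mu$ such that, with probability at least $e^{-\psi}/2$, a Poisson process with intensity $\mu_1$ has at most $\eps\psi$ points and covers at least $u-y$ sites.
\end{lemma}

\begin{proof}
Markov's inequality gives $\psi\ge\log(u/v)\ge3$. Put $r=y/(\eps\psi)$ and let $\mu_1$ be the restriction of $\mu$ to $\{N>r\}$. Apply Lemma \ref{l:bennett} to the functions $r\one(N>r)$ and $N\one(N\le r)$. Outside an event of probability at most
\[
2(ev/y)^{\eps\psi}\le2e^{-2\psi}\le e^{-\psi}/2,
\]
there are at most $\eps\psi$ points with $N>r$, and the remaining points cover at most $y$ sites. Intersecting with $\{U\ge u\}$ proves the lemma.
\end{proof}

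\begin{proof}[Proof of Proposition \ref{p:cover}]
Let $g=N\one(N\le m)$ and $s=(1-\delta)\theta$. A weighted geometric mean of the two bounds in \eqref{e:basic} gives
\[
r\,\nu(g\ge r)\le me^{-\delta\ell/2}e^{-(1-\delta/2)\theta r},\qquad r>0 .
\]
By Lemma \ref{l:Phi},
\[
\int(e^{sg}-1)\,d\nu=s\int g\,d\nu+\int\Phi(sg)\,d\nu\le\big(e^{-\ell}+2\delta^{-1}e^{-\delta\ell/2}\big)I\le\delta^2I/2
\]
for large $\ell$. Also $\nu(N>m)\le e^{-I}$ by \eqref{e:basic}, and $U\le\sum_{x\in\Pi}g(x)$ if no shock has $N>m$. Hence, by the exponential Markov inequality,
\[
P\big(U\ge(1-\delta)m\big)\le e^{-I}+\exp\{-(1-\delta)^2I+\delta^2I/2\}.
\]
Since $I\ge\ell$, this gives \eqref{e:Uup}.

For \eqref{e:Ulow}, let $r$ attain the minimum in \eqref{e:rate}. Take $B=12\log(2/\delta)$ and $k=\lceil Bm/r\rceil$ randomly shifted shocks, with $D=\{|t|<T\}$. Let $Y$ be the number of marked sites and $m'=\min(2m,(1-\delta)T)$. The concave function $u\mapsto1-e^{-Bu/2}$ vanishes at $0$ and is at least $1-\delta/2$ for $u\ge1/6$. Therefore
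\[
EY\ge T\big(1-e^{-Bm/(2T)}\big)\ge\min\big(3m,(1-\delta/2)T\big)\ge m'+\delta m/2 .
\]
As $Y\le kr\le(B+1)m$, we get $P(Y\ge m')\ge\delta/(2B+2)$. By Lemma \ref{l:shift},
\[
P(U\ge m')\ge\frac{\delta}{2B+2}\exp\big\{-k\big(1+h(r)+\log(B+1)\big)\big\}\ge e^{-CI}.\qedhere
\]
\end{proof}

\section{Small shocks do not conspire}\label{s:small}

For $\eps>0$ let $[u]_\eps=\operatorname{sign}(u)\,(|u|\wedge\eps)$, and put
\[
W_j(\eps)=\sum_{x\in\Pi}[x_j]_\eps,\qquad N^\eps(x)=N(x/\eps).
\]
If no shock has $|x_j|>\eta$, then $X_j=W_j(\eta)$. The next proposition shows that, to leading order in the exponent, even a small fraction of the $m$ events costs as much to produce in this way as the whole covering.

\begin{proposition}\label{p:small}
For every $\delta\in(0,1/2)$ there is a constant $\eta\in(0,1)$ such that, for large $\ell$,
\[
P\big(|W_j(\eta)|>1\text{ for at least }\delta m/2\text{ sites}\big)\le(2c_0+2)\,P\big(U\ge(1-\delta)m\big)^{1-\delta/2}.
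\]
\end{proposition}

We cut the shocks once more, at a very low level $\zeta$. The two resulting parts are treated in two lemmas.

\begin{lemma}\label{l:tiny}
If $q\le1$ and $0<\zeta\le1$, then $P(|W_j(\zeta)|>1/2)\le Cq\exp\{-\zeta^{a/2-1}/2\}$.
\end{lemma}

\begin{proof}
Let $t=\zeta^{a/2-1}\in[1,1/\zeta]$. Since $\cosh u-1\le u^2$ for $|u|\le1$, symmetry and \eqref{e:var} give
\[
E\cosh(tW_j(\zeta))=\exp\int\big(\cosh(t[x_j]_\zeta)-1\big)\,d\nu\le e^{2q/(2-a)}\le1+Cq .
\]
Now apply Markov's inequality to $\cosh(tW_j(\zeta))-1$.
\end{proof}

The second lemma is the reason why no assumption on the memory is needed. By Assumption \ref{a:dil}, the memory carried by the small shocks is controlled by the memory carried by the large ones.

\begin{lemma}\label{l:mid}
For every $B\ge1$ there is $\eta=\eta(B,a,\gamma,c_0)\in(0,1)$ such that for all $\zeta\in(0,\eta)$ and $\ell>0$ the function $\Delta=\int_\zeta^\eta N^\eps\,d\eps$ satisfies
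\[
\int_{\{N^\zeta<m\}}\Phi(4B\theta\Delta)\,d\nu\le I .
\]
\end{lemma}

\begin{proof}
For $\eps\le1$ and $0<r\le m$ we have two bounds,
\[
r\,\nu(N^\eps\ge r)\le c_0\eps^{-\gamma}me^{-\theta r},\qquad r\,\nu(N^\eps\ge r)\le qT\eps^{-a}\le m\eps^{-a}.
\]
The first follows from Assumption \ref{a:dil} and \eqref{e:basic}, and the second from Markov's inequality. Choose $\tau\in(0,1)$ with $b=\tau\gamma+(1-\tau)a<2$. Let $g_\eps=N^\eps\one(N^\zeta<m)$ for $\eps\ge\zeta$, and $g_\eps=0$ for $\eps<\zeta$. Then $g_\eps<m$, so a geometric mean of the two bounds gives
\begin{equation}\label{e:geps}
r\,\nu(g_\eps\ge r)\le c_0m\,\eps^{-b}e^{-\tau\theta r}\qquad\text{for all }r>0 .
\end{equation}
Put $\sigma=\int_0^\eta\eps^{-b/2}\,d\eps$, which tends to $0$ with $\eta$. On the set $\{N^\zeta<m\}$, Jensen's inequality for the probability density $\sigma^{-1}\eps^{-b/2}$ on $(0,\eta)$ yields
\[
\Phi(4B\theta\Delta)\le\int_0^\eta\Phi\big(4B\theta\sigma\eps^{b/2}g_\eps\big)\,\sigma^{-1}\eps^{-b/2}\,d\eps .
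\]
If $4B\sigma\le\tau/2$, then by \eqref{e:geps} and Lemma \ref{l:Phi},
\[
\int\Phi\big(4B\theta\sigma\eps^{b/2}g_\eps\big)\,d\nu\le c_0m\,\eps^{-b}\,\frac{16B^2\theta^2\sigma^2\eps^b}{\tau\theta/2}=\frac{32c_0B^2\sigma^2}{\tau}\,I .
\]
This bound does not depend on $\eps$, and it is at most $I$ if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
Write $P(U\ge(1-\delta)m)=e^{-\psi}$. By Markov's inequality and \eqref{e:Ulow},
\[
\ell-\log2\le\psi\le C_1I
\]
for a constant $C_1$. Take $B=8(C_1+1)/\delta$, and take $\eta$ from Lemma \ref{l:mid}. Put $\zeta=e^{-\delta\psi/(2\gamma)}$, so that $\zeta<\eta$ for large $\ell$. We exclude three events.

The first is that some shock has $N^\zeta\ge m$. Since $\nu(N\ge m)\le1$, we have $\nu(N\ge m)\le2P(U\ge m)\le2e^{-\psi}$. So this event has probability at most
\[
\nu(N^\zeta\ge m)\le c_0\zeta^{-\gamma}\nu(N\ge m)\le2c_0e^{-(1-\delta/2)\psi}.
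\]

The second is that $|W_j(\zeta)|>1/2$ for at least $\delta m/4$ sites. By Lemma \ref{l:tiny} and Markov's inequality, its probability is at most
\[
C\,\frac{qT}{m}\exp\{-e^{c\psi}/2\}\le e^{-\psi}
\]
for large $\ell$.

For the third, let $\widetilde W_j$ be the sum of $[x_j]_\eta-[x_j]_\zeta$ over the shocks with $1\le N^\zeta(x)<m$. These shocks form a Poisson process with finite symmetric intensity. Let
\[
F=\sum_{j=0}^{T-1}\min(4\widetilde W_j^2,1).
\]
By \eqref{e:var}, $EF\le CqT\le\delta m/8$ for large $\ell$. The function $\min(4w^2,1)$ has Lipschitz constant $4$. Hence adding a shock $x$ changes $F$ by at most
\[
4\sum_{j=0}^{T-1}\big(|x_j|\wedge\eta-|x_j|\wedge\zeta\big)=4\Delta(x).
\]
By Lemma \ref{l:conc} with $s=B\theta$ and by Lemma \ref{l:mid}, the third event $\{F\ge\delta m/4\}$ has probability at most
\[
\exp\{I-B\theta\delta m/8\}=e^{-C_1I}\le e^{-\psi}.
\]

Outside the three events, $W_j(\eta)=W_j(\zeta)+\widetilde W_j$ at every site, and each of the two terms exceeds $1/2$ in absolute value at fewer than $\delta m/4$ sites.
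\end{proof}

\section{The number of large deviation events}\label{s:count}

In this section we prove Theorems \ref{t:cat} and \ref{t:rate}, together with their one-sided versions. As $K_T^+\le K_T$, only the lower bounds need separate attention in the one-sided case.

A covered site need not produce a large deviation, because shocks may cancel. We prevent this by \emph{amplifying} the covering shocks. Let $\mu\le\nu$ be a finite measure, and let $(x^i)$ be a Poisson process with intensity $\mu$. In the one-sided case, replace each $x^i$ by its coordinatewise absolute value, which equals $\pm x^i$. For $M\ge2$ put
\[
L_M=4c_0(2M)^\gamma .
\]
Independently for each $i$, keep $x^i$ with probability $2/L_M$, and multiply it by a fair random sign and by a variable $V_i$ uniform on $[M,2M]$. The result is a Poisson process with symmetric intensity. By Assumption \ref{a:dil} and the symmetry of $\nu$, this intensity is at most $\nu/2$.

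We may therefore realize $X$ as the sum of the amplified shocks and an independent symmetric infinitely divisible process $X'$, whose L\'evy measure lies between $\nu/2$ and $\nu$. Given any configuration $(x^i)$ of at most $k$ points, with probability at least $L_M^{-k}$ all of them are kept and receive the sign $+$. In that case
\begin{equation}\label{e:plant}
X=X'+\sum_iV_ix^i .
\end{equation}
Condition on $(x^i)$ and on this event, and let the site $j$ be covered by some $x^i$. Given everything except $V_i$, the inequality $|X_j|\le1$ confines $V_i$ to an interval of length at most $2$. So, conditionally,
\begin{equation}\label{e:fail}
P(|X_j|\le1)\le2/M .
\end{equation}
In the one-sided case $X_j>X'_j+M$. Unconditionally, $X_j$ is the sum of $X_j'$ and an independent symmetric variable. Hence the conditional probability that $X_j\le1$ is at most
\begin{equation}\label{e:fail+}
P(X'_j\le1-M)\le P(|X_0|\ge M-1).
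\end{equation}

\begin{lemma}\label{l:amp}
Let $\delta\in(0,1)$ and let $\mu\le\nu$ be finite. Suppose that, with probability at least $\pi$, a Poisson process with intensity $\mu$ has at most $k$ points and covers at least $u$ sites. If $q$ is less than a constant, then
\[
P\big(K_T\ge(1-\delta)u\big)\ge\tfrac12\,\pi\,L_{4/\delta}^{-k}.
\]
If the shocks have constant sign, the same bound holds for $K_T^+$.
\end{lemma}

\begin{proof}
Take $M=4/\delta$. By \eqref{e:fail}, or by \eqref{e:fail+} and \eqref{e:var}, the event at a covered site fails with conditional probability at most $\delta/2$. By Markov's inequality, with conditional probability at least $1/2$ the fraction of covered sites at which it fails is at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cat}]
For the lower bound we may assume that $P(U\ge(1+\delta)m)=e^{-\psi}>0$. For any fixed $\eps$ and large $\ell$, Lemma \ref{l:few} applies with $\mu=\nu$, $u=(1+\delta)m$ and $y=\delta m/2$. We follow it by Lemma \ref{l:amp} with $\delta/4$ in place of $\delta$. Since $(1+\delta/2)(1-\delta/4)\ge1$, we obtain
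\[
P(K_T\ge m)\ge\tfrac14e^{-\psi}L_{16/\delta}^{-\eps\psi}.
\]
Choose $\eps$ with $\eps\log L_{16/\delta}\le\delta/2$. As $\psi\ge\ell$, the right-hand side is at least $e^{-(1+\delta)\psi}$ for large $\ell$.

For the upper bound, take $\eta$ from Proposition \ref{p:small}. Let $U^\eta$ be the number of sites $j$ at which some shock has $|x_j|>\eta$. Then
\begin{equation}\label{e:split}
K_T\le U^\eta+\#\{0\le j<T:|W_j(\eta)|>1\}.
\end{equation}
The variable $U^\eta$ counts the sites covered by the Poisson process $\{x/\eta:x\in\Pi\}$. Its intensity $\mu$ is at most $L\nu$, where $L=c_0\eta^{-\gamma}$. Write $P(U^\eta\ge(1-\delta/2)m)=e^{-\psi'}$. Apply Lemma \ref{l:few} to $\mu$ with $u=(1-\delta/2)m$, $y=\delta m/2$ and $\eps\log L\le\delta/4$. Keeping each point of the resulting process with probability $1/L$ gives a Poisson process with intensity at most $\nu$. Therefore, for large $\ell$,
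\[
P\big(U\ge(1-\delta)m\big)\ge\tfrac12e^{-\psi'}L^{-\eps\psi'}\ge e^{-(1+\delta/2)\psi'}.
\]
By \eqref{e:split} and Proposition \ref{p:small},
\[
P(K_T\ge m)\le(2c_0+3)\,P\big(U\ge(1-\delta)m\big)^{1-\delta/2}.
\]
Since $P(U\ge(1-\delta)m)\le2e^{-\ell}$, the constant factor can be absorbed by lowering the power to $1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Part (i) follows from Theorem \ref{t:cat} and \eqref{e:Uup}, both used with $\delta/3$. Part (ii) follows from Theorem \ref{t:cat} and \eqref{e:Ulow}, both used with $\delta/2$, because $(1+\delta/2)m\le\min(2m,(1-\delta/2)T)$.

For (iii) we may assume that $h(r)<\infty$. Take $k=\lceil m/r\rceil$ randomly shifted shocks with $D=\{0,\dots,\lceil\delta T\rceil\}$. They carry $kr\in[m,2m]$ marks, all in $[0,T+\lceil\delta T\rceil)$. A given integer is marked by a given shock with probability at most $r/(\delta T)$. So the expected number of coinciding pairs of marks is at most
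\[
\frac{k^2r^2}{2\delta T}\le\frac{2m^2}{\delta T}\le\frac{\delta m}4 .
\]
With probability at least $1/2$ the shocks therefore cover at least $(1-\delta/2)m$ sites of the longer horizon. By Lemma \ref{l:shift}, and by Lemma \ref{l:amp} with $\delta/2$ for that horizon, the probability in (iii) is at least $\exp\{-k(h(r)+C)\}$. It remains to recall that $h(r)\ge\ell$.
\end{proof}

\section{The length of a cluster}\label{s:run}

In this section $m=T$, the integer $r$ attains the minimum in \eqref{e:rate}, and $h=h(r)$. Thus $I=Th/r$. We need the following fact: an infinitely divisible vector with no Gaussian component, whose L\'evy measure is concentrated on $[0,\infty)^T\cup(-\infty,0]^T$, is associated. That is, any two increasing events are nonnegatively correlated. This result is due to Resnick; see \citet{Sam95}.

\begin{proof}[Proof of Theorem \ref{t:run}]
Since $\{J^+\ge T\}\subset\{J\ge T\}=\{K_T\ge T\}$, the left inequalities follow from Theorem \ref{t:rate}(i).

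For \eqref{e:run1}, take $k=\lceil2(T/r)\log(2T)\rceil$ randomly shifted shocks, with $D=\{|t|<T\}$. By Lemma \ref{l:shift} they cover all the sites with probability at least $1/2$. Amplify them with $M=4T$. By \eqref{e:fail}, given \eqref{e:plant} all the events $E_0,\dots,E_{T-1}$ occur with probability at least $1/2$. Hence
\[
-\log P(J\ge T)\le\log4+k\big(1+h+\log(3\log2T)+\log L_{4T}\big)\le CI\log^2T .
\]

For \eqref{e:run2}, note that $\ell=|\log p|$. Let $\Lambda=\log(e+T\ell/I)$, so that $Te^{-\Lambda}\le I/\ell$. Now take $k=\lceil2T\Lambda/r\rceil$ randomly shifted shocks. With probability at least $1/2$ they leave at most $2I/\ell$ sites uncovered. Amplify them with $M=Ce^{\Lambda/\alpha}$, where $C$ is so large that, by \eqref{e:fail+},
\[
P(X'_j\le1-M)\le e^{-\Lambda}.
\]
The L\'evy measure of $X'$ is at least $\nu/2$. So $X_j'$ is the sum of a copy of $2^{-1/\alpha}X_0$ and an independent symmetric variable, and $P(X'_j>1)\ge cp$.

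In \eqref{e:plant}, the amplified shocks contribute a nonnegative amount at every site, and more than $M$ at the covered sites. Thus $J^+\ge T$ as soon as $X'_j>1-M$ at the covered sites and $X'_j>1$ at the others. By association, this has conditional probability at least
\[
(1-e^{-\Lambda})^T(cp)^{2I/\ell}\ge e^{-CI}.
\]
We conclude that
\[
-\log P(J^+\ge T)\le\log2+CI+k\big(1+h+\log(3\Lambda)+\log L_M\big)\le CI\Lambda^2.\qedhere
\]
\end{proof}

\section{The effect of the flow}\label{s:flow}

We return to general $n$ and $\lambda$. What remains is to study the rate \eqref{e:rate}.

\begin{proof}[Proof of Theorem \ref{t:flow}]
Let $T\ge2$ and $m=\lceil T/2\rceil$. Replacing $r$ by $\min(r,m)$ in \eqref{e:rate} shows that $I_T(m)\le I_T$. Using the same $r$ for both shows that $I_T\le4I_T(m)$. So by Theorem \ref{t:rate} with $\delta=1/3$,
\begin{equation}\label{e:RI}
cI_T\le R_T\le CI_T,
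\end{equation}
and it is enough to prove the statements for $I_T$. Put $\theta=I_T/T$.

(i) By the mean ergodic theorem, $N_T/T$ converges in $L^2(\nu)$ to the projection of $\one_A$ on the invariant functions. This projection is nonzero exactly when $\nu(A\cap\mathcal P)>0$. In that case $\nu(N_T\ge cT)\ge c$ for some $c>0$ and all large $T$, so $I_T$ is bounded. Conversely, suppose that $I_T\le B$ along a subsequence. Then the minimizing $r$ satisfies $r\ge T/B$ and $\nu(N_T\ge r)\ge e^{-B}$, so $N_T/T$ does not tend to $0$ in $L^2(\nu)$.

(ii) Let $r_0=T/(2w_T)$. By \eqref{e:basic},
\[
pT=\int_0^T\nu(N_T\ge r)\,dr\le r_0pw_T+T\int_{r_0}^\infty\frac{e^{-\theta r}}r\,dr\le\frac{pT}2+T\,\frac{e^{-\theta r_0}}{\theta r_0}.
\]
For small $p$ this forces $\theta r_0\le\log(2/p)$, that is,
\begin{equation}\label{e:wander}
I_T\le2w_T\log(2/p).
\end{equation}

(iii) Here the constants may depend on the process, on $n$ and on $\lambda$. By \eqref{e:wander}, $I_T\le CT$. The function $N_\infty$ is invariant, so under \eqref{e:expmom}
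\[
r\,\nu(N_T\ge r)\le\int N_T\one(N_\infty\ge r)\,d\nu=T\,\nu(A\cap\{N_\infty\ge r\})\le T\min(p,Ce^{-cr}).
\]
As $p<1$, this is at most $Te^{-c'r}$ for some $c'>0$ and all $r\ge1$. Thus $I_T\ge c'T$.

Conversely, suppose that $I_T\ge cT$ along a subsequence. For fixed integers $b,r\ge1$, shift invariance and \eqref{e:basic} give, along that subsequence,
\[
(T-2b)\,\nu\Big(A\cap\Big\{\sum_{|j|\le b}\one_A\circ\phi^j\ge r\Big\}\Big)\le\int N_T\one(N_T\ge r)\,d\nu\le\sum_{i=r}^Ti\,\nu(N_T\ge i)\le CTe^{-cr}.
\]
Letting $T\to\infty$ and then $b\to\infty$, we get $\nu(A\cap\{N_\infty\ge r\})\le Ce^{-cr}$, which implies \eqref{e:expmom}.

The statement about $J^+$ follows from \eqref{e:run2}, since $\theta\log^2(e+|\log p|/\theta)\to0$ as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pers}]
Scale the process so that $P(X_0>1)=1/4$. Take $k$ independent copies $X^1,\dots,X^k$, and condition each of them to be positive at all sites. By association, each $X_j^i$ exceeds $1$ with conditional probability at least $1/4$. So for large $k$, the sum $\sum_iX_j^i$ exceeds $k/8$ with conditional probability at least $3/4$. With conditional probability at least $1/2$, this happens for at least half of the sites.

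Unconditionally, $k^{-1/\alpha}\sum_iX^i$ is a copy of $X$. Hence
\[
P_T^k\le2P(K_T\ge T/2)\qquad\text{for }n=1,\ \lambda=k^{1-1/\alpha}/8 .
\]
Since $\alpha>1$, we can fix $k=k(\alpha)$ so that $p$ is as small as we wish. Then \eqref{e:RI} and $I_T\ge|\log p|$ give the lower bound on $-\log P_T$. The upper bound follows from $P_T\ge P(J^+\ge T)$ and \eqref{e:run2}. The last statement follows from the proof of Theorem \ref{t:flow}(iii), because by scaling \eqref{e:expmom} does not depend on $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
In this proof the constants may depend on the model and on $\delta$.

(i) Let $H_j$ be the sum of $i^\beta$ over $i\ge1$ with $j\le i<j+n$. This sequence vanishes for $j\le1-n$, increases up to $j=1$ and then decreases, and $H_j\asymp n(n+j)^\beta$ for $j\ge1$. Its $r$th largest term therefore satisfies $H_r^*\asymp n(n+r)^\beta$.

A shock of amplitude $z$ covers an interval of $\Z$, whose length is at least $r$ exactly when $|z|H_r^*>\lambda$. The $\chi$-measure of such $z$ is $b_r=(H_r^*/\lambda)^\alpha$. Since $p=\sum_rb_r$, we have $b_r\asymp(p/n)(1+r/n)^{-1-\kappa}$. Counting the positions of the interval gives, for $r\le T$,
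\[
\nu(N_T\ge r)=(T-r+1)b_r+\sum_{i>r}b_i\asymp Tb_r .
\]
In particular, $h(r)\ge\ell+\kappa\log(r/n)-C$. With $k=m/r$ and $\ell\ge\kappa$, it follows that
\[
kh(r)\ge(k-1)\ell+\ell+\kappa\log(m/n)-\kappa\log k-C\ge\ell+\kappa\log(m/n)-C .
\]
Theorem \ref{t:rate}(i) now gives the upper bound on $P(K_T\ge m)$. The lower bound follows from Theorem \ref{t:cat} and
\[
P(U_T\ge2m)\ge\tfrac12\nu(N_T\ge2m)\ge ce^{-\ell}(m/n)^{-\kappa}.
\]

(ii) Let $s=\ell/T$, $\Psi(s)=-\log Ee^{-s\xi}$ and $\theta_0=\Psi(s)/G(n)$. By Karamata's theorems and the monotone density theorem,
\[
\Psi(s)\sim\Gamma(1-\rho)\bar F(1/s),\qquad s\Psi'(s)\sim\rho\Psi(s),\qquad G(t)\asymp t\bar F(t)\ \text{ for }t\ge1 .
\]
Thus $m\theta_0\sim\mathcal R$. Also $n\theta_0\to0$, because $ns\to0$. Decomposing according to the first point shows that $\mathbf m(\omega\cap[0,t)\ne\emptyset)=G(t)$ for integer $t$. Fix $\delta\in(0,1/10)$.

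\emph{Lower bound on the rate.} Let $\theta_1=(1-\delta)\theta_0$. We have $uv\le1+(u-1)-(1-v)$ for $u\ge1\ge v$. Hence, eventually,
\[
Ee^{\theta_1(\xi\wedge n)-s\xi}\le1+(1+o(1))\theta_1G(n)-(1+o(1))\Psi(s)\le1 .
\]
For i.i.d.\ copies $\xi_i$ of $\xi$, let $Q_t$ be the sum of $\xi_i\wedge n$ over those $i$ with $\xi_1+\dots+\xi_i\le t$. The maximal inequality for the nonnegative supermartingale $\prod_{i\le k}e^{\theta_1(\xi_i\wedge n)-s\xi_i}$ gives $P(\theta_1Q_t\ge st+y)\le e^{-y}$. So for $\theta_2=(1-\delta)\theta_1$,
\begin{equation}\label{e:Q}
Ee^{\theta_2Q_t}\le\delta^{-1}e^{(1-\delta)st}.
\end{equation}

Fix a site $j$ and normalize $\nu$ on $\phi^{-j}A$ to a probability measure. Let $t_+$ be the first point of $\omega$ to the right of the window $[j,j+n)$, and $t_-$ the last point to its left. The gaps after $t_+$ and the gaps before $t_-$ form two independent i.i.d.\ sequences. Assign each covered site to the first point of $\omega$ in its window. A point preceded by a gap $\xi$ receives at most $\xi\wedge n$ sites. The points in $[j,j+n)$, the point $t_+$ and the first nonnegative point receive at most $4n$ sites in total. Therefore $N_T\le4n+Q_{T-j}+Q'_j$, where $Q'$ is an independent copy of $Q$. By \eqref{e:Q}, eventually
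\[
\int N_Te^{\theta_2N_T}\,d\nu=\sum_{j=0}^{T-1}\int_{\phi^{-j}A}e^{\theta_2N_T}\,d\nu\le pT\,\delta^{-2}e^{4n\theta_0+(1-\delta)\ell}\le m .
\]
Hence $h(r)\ge\theta_2r$ for all $r$, and
\begin{equation}\label{e:Ilow}
I_T(m)\ge(1-\delta)^2m\theta_0 .
\end{equation}

\emph{Upper bound on the rate.} Let $T_1=\lfloor(1-\delta)T\rfloor$ and $d=\lfloor\eps/\bar F(n)\rfloor$. The constant $\eps>0$ is chosen so small that
\begin{equation}\label{e:d}
P(\xi_1+\dots+\xi_d>\delta n)\le\frac{d\,G(n)}{\delta n}\le\delta^2 .
\end{equation}
Consider the shocks with $|z|>\lambda\bar F(n)/\eps$ whose first nonnegative point $t_0$ is less than $\delta T$. Let $t_1<t_2<\cdots$ be the subsequent points, and $\xi_i=t_i-t_{i-1}$. Such a shock covers every site whose window contains $d+1$ points. Put $g=\lfloor(1-3\delta)T/\Psi'(s)\rfloor$. Counting the covered sites in each interval $(t_{i-1},t_i]$, we see that if $t_g<T_1$, then
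\begin{equation}\label{e:Nlow}
N_{T_1}\ge(1-\delta)\sum_{i=1}^g(\xi_i\wedge n)\,\one(t_{i+d}-t_i\le\delta n).
\end{equation}

Let $\widetilde P$ be the law under which each of $\xi_1,\dots,\xi_g$ is tilted by the density $e^{-s\xi+\Psi(s)}$. Under $\widetilde P$, the variable $t_g-t_0$ has mean $g\Psi'(s)\sim(1-3\delta)T$. Its variance is $O(g\Psi(s)/s^2)=O(T^2/\ell)$, because $u^2e^{-u}\le2(1-e^{-u})$. Next,
\[
\widetilde E(\xi\wedge n)=G(n)+O(n\Psi(s))\sim G(n).
\]
The sum $\sum_{i\le g}(\xi_i\wedge n)$ has variance $O(ngG(n))$, while $gG(n)\sim(1-3\delta)\ell/(\rho\theta_0)\gg n$. So, in $\widetilde P$-probability, both sums are asymptotic to their means.

The tilted gaps are stochastically smaller than $\xi$. By \eqref{e:d} and Markov's inequality, with $\widetilde P$-probability at least $1-\delta$ the indicators in \eqref{e:Nlow} remove at most $\delta gG(n)$ from the sum. Consequently, with $\widetilde P$-probability eventually at least $1/2$,
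\[
N_{T_1}\ge r:=\Big\lceil\frac{(1-6\delta)\ell}{\rho\theta_0}\Big\rceil\qquad\text{and}\qquad\frac{dP}{d\widetilde P}=e^{s(t_g-t_0)-g\Psi(s)}\ge e^{-(1/\rho-1)\ell}.
\]
It follows that
\[
\nu(N_{T_1}\ge r)\ge c\,(\lambda\bar F(n))^{-\alpha}\,G(T)\,e^{-(1/\rho-1)\ell}.
\]

The number of points in a nonempty window is dominated by a geometric variable with mean $1/\bar F(n)$. So $p\le C(\lambda\bar F(n))^{-\alpha}G(n)$. Further, $r\ge cgG(n)$. Finally, $gG(T)\ge cT$, because $\Psi'(s)\sim E\xi e^{-s\xi}\le G(1/s)\le G(T)$. Combining these bounds,
\begin{equation}\label{e:hup}
\log\frac{m}{r\,\nu(N_{T_1}\ge r)}\le\frac\ell\rho+C .
\end{equation}

Since $\ell=o(\mathcal R)$, we have $m/r\to\infty$. Thus \eqref{e:hup} gives $I_T(m)\le(1+o(1))m\theta_0/(1-6\delta)$. Together with \eqref{e:Ilow}, this proves $I_T(m)\sim\mathcal R$.

If $m=o(T)$, apply Theorem \ref{t:rate}(iii) with this $r$, and with $T_1$ and $\lceil m/(1-\delta)\rceil$ in place of $T$ and $m$. By \eqref{e:hup},
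\[
-\log P(K_T\ge m)\le\frac{1+\delta+o(1)}{(1-\delta)(1-6\delta)}\,\mathcal R .
\]
Letting $\delta\to0$ and using Theorem \ref{t:rate}(i) completes the proof.
\end{proof}

\section{Some estimates for Poisson processes}\label{s:aux}

The three lemmas below are standard, and we include short proofs. In this section $\Pi$ is a Poisson process with intensity $\mu$, and $\Pi(g)=\sum_{x\in\Pi}g(x)$. For the first lemma, compare \citet{Wu00} and \citet{Hou02}.

\begin{lemma}\label{l:conc}
Let $\mu$ be finite, and let $F$ be a bounded measurable functional of $\Pi$. Suppose that adding a point $x$ to any configuration changes $F$ by at most $g(x)$, where $g$ is bounded and measurable. Then for $s>0$,
\[
\log Ee^{s(F-EF)}\le\int\Phi(sg)\,d\mu .
\]
\end{lemma}

\begin{proof}
Write $\Pi$ as a sum of i.i.d.\ Poisson processes $\Pi_1,\dots,\Pi_k$. Let $E_i$ be the conditional expectation given $\Pi_1,\dots,\Pi_i$, and put $Y_i=E_i[F(\Pi)-F(\Pi-\Pi_i)]$. Then $|Y_i|\le\Pi_i(g)$ and $F-EF=\sum_i(Y_i-E_{i-1}Y_i)$. Since $\Phi(u)\le\Phi(|u|)$,
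\[
E_{i-1}e^{s(Y_i-E_{i-1}Y_i)}=e^{-sE_{i-1}Y_i}\big(1+sE_{i-1}Y_i+E_{i-1}\Phi(sY_i)\big)\le\exp\big\{E\Phi(s\Pi_1(g))\big\}.
\]
Therefore
\[
\log Ee^{s(F-EF)}\le kE\Phi(s\Pi_1(g))=k\Big(\exp\Big\{\frac1k\int(e^{sg}-1)\,d\mu\Big\}-1\Big)-s\int g\,d\mu .
\]
Now let $k\to\infty$.
\end{proof}

\begin{lemma}\label{l:Phi}
If $g\ge0$ and $r\,\mu(g\ge r)\le Be^{-\vartheta r}$ for all $r>0$, then $\int\Phi(sg)\,d\mu\le Bs^2/(\vartheta-s)$ for $0<s<\vartheta$.
\end{lemma}

\begin{proof}
The integral equals $\int_0^\infty s(e^{sr}-1)\,\mu(g\ge r)\,dr$, and $e^{sr}-1\le sre^{sr}$.
\end{proof}

\begin{lemma}\label{l:bennett}
If $0\le g\le r$, $\int g\,d\mu\le v$ and $0<v\le y$, then $P(\Pi(g)\ge y)\le(ev/y)^{y/r}$.
\end{lemma}

\begin{proof}
By convexity, $\log Ee^{s\Pi(g)}\le v(e^{sr}-1)/r$ for $s\ge0$. Apply the exponential Markov inequality with $e^{sr}=y/v$.
\end{proof}

\end{document}
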